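\documentclass[11pt,a4paper]{amsart}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\Bbbk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Jac}{Jac}
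\DeclareMathOperator{\cid}{cid}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\ord}{ord}

\title[The complete intersection discrepancy via Bezoutians]
{The complete intersection discrepancy of a curve via Bezoutians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bengu\c{s}-Lasnier and Rangachev extended the L\^e--Greuel--Teissier
multiplicity formula and the genus--degree formula to curves that are not
complete intersections. We give short, self-contained proofs of both theorems,
in every characteristic, without Grothendieck duality theory, residues or
integral closure of modules. The multiplicity formula is obtained by multiplying
the Bezoutian of a complete intersection with the Bezoutian of the normalized
curve, and reading the product in two ways.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

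We work over an algebraically closed field $\K$, with no restriction on its
characteristic. Curves are $\K$-schemes of finite type and of pure dimension
one. Consider a Cohen--Macaulay curve $X$ in an affine or projective space. Call
a complete intersection curve $Z\supset X$ \emph{admissible} if
$\Or_{Z,\xi}=\Or_{X,\xi}$ for every generic point $\xi$ of $X$. The residual
curve $W$ is the scheme-theoretic closure of $Z\setminus X$. Write
$\Id_X,\Id_W\subset\Or_Z$ for the two ideal sheaves. The following numbers are
studied by Bengu\c{s}-Lasnier and Rangachev in \cite{BR}.

\begin{defn}
The \emph{complete intersection discrepancy} of $X$ in $Z$ at a closed point
$x\in X$, and its global counterpart, are
\[I_x(X,W):=\dim_\K\Or_{Z,x}/(\Id_X+\Id_W)_x,\qquad
I(X,W):=\sum_{x\in X\cap W}I_x(X,W).\]
\end{defn}

Suppose first that $(X,x)\subset\A^n_\K$ is a reduced germ, with normalization
$\nu:\overline X\to X$. Write $m_x$ for its multiplicity and $r_x$ for its
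number of branches, and put
\[\delta_x:=\dim_\K(\nu_*\Or_{\overline X})_x/\Or_{X,x},\qquad
\mu_x:=2\delta_x-r_x+1.\]
The $(n-1)\times(n-1)$ minors of the Jacobian matrices of $X$ and of $Z$
generate ideals $\Jac(X,x)$ and $\Jac(Z,x)$ of $\Or_{X,x}$. The ramification
ideal is $R_X:=\Fitt_0(\Omega^1_{\overline X/X})$. The letter $e$ stands for the
Hilbert--Samuel multiplicity at $x$, which is $0$ for the unit ideal. The point
$x$ is \emph{tame} if the multiplicity of each branch is nonzero in $\K$.
Finally, a \emph{general} $Z$ is one cut out by $n-1$ general $\K$-linear
combinations of a fixed set of generators of the ideal of $(X,x)$.

\begin{thmx}[{\cite{BR}}]\label{thm:local}
For every reduced curve germ $(X,x)$ and every admissible $(Z,x)$,
\begin{equation}\label{eq:local}
e(\Jac(Z,x))-I_x(X,W)=2\delta_x+e(R_X).
\end{equation}
A general $Z$ is admissible and satisfies $e(\Jac(Z,x))=e(\Jac(X,x))$. For such
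$Z$ the number $I_x(X,W)$ is an intrinsic invariant $\cid(X,x)$ of the germ. At
a tame point $e(R_X)=m_x-r_x$, and
\begin{equation}\label{eq:Milnor}
e(\Jac(X,x))-\cid(X,x)=\mu_x+m_x-1.
\end{equation}
\end{thmx}

Over $\mathbb C$, formula \eqref{eq:Milnor} goes back to Teissier \cite{T73} in
the plane and to L\^e \cite{Le74} and Greuel \cite{Gr75} for complete
intersections. A proof by deformation, valid for smoothable germs, is in
\cite{BGR}. The proof of the general case in \cite[Sections 2 and 3]{BR} has
three inputs. Grothendieck duality realizes the dualizing module as an explicit
module of meromorphic forms, as in \cite[Proposition 9.1]{EM}. A result of
Montaldi and van Straten \cite[Lemma 1.6]{MVS}, which uses the description of
that module by residues, produces the term $2\delta_x$. The theory of reductions
of modules handles the Jacobian ideals. Our proof uses none of the three.

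Now let $X\subset\Pj^n_\K$ be a Cohen--Macaulay curve, possibly nonreduced, with
homogeneous coordinate ring $S(X)$ and arithmetic genus
$p_a(X):=1-\chi(\Or_X)$. If $X$ is smooth, let $r_X$ be the number of its
components and put $g_X:=\dim_\K H^0(X,\Omega^1_X)$. For a linear form $h$, the
coordinate ring of $X\setminus\V(h)$ is $S(X)_{(h)}$, and $\Jac(Z)$ denotes the
ideal generated in it by the Jacobian ideal of $Z$.

\begin{thmx}[{\cite{BR}}]\label{thm:global}
Let $Z\subset\Pj^n_\K$ be admissible for $X$ and cut out by forms of degrees
$d_1,\ldots,d_{n-1}$. Then
\begin{equation}\label{eq:genus}
p_a(X)=1+\frac{(d_1+\cdots+d_{n-1}-n-1)\deg(X)-I(X,W)}{2}.
\end{equation}
If $X$ is smooth and the hyperplane $\V(h)$ misses $X\cap Z_{\mathrm{sing}}$,
then
\begin{equation}\label{eq:smooth}
I(X,W)=\dim_\K S(X)_{(h)}/\Jac(Z)
\end{equation}
and
\begin{equation}\label{eq:smoothgenus}
g_X=r_X+\frac{(d_1+\cdots+d_{n-1}-n-1)\deg(X)-\dim_\K S(X)_{(h)}/\Jac(Z)}{2}.
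\end{equation}
Such a $Z$ exists whenever $X$ is generically a complete intersection and is
defined, as a scheme, by forms of degrees $d_1\geqslant\cdots\geqslant d_r$.
\end{thmx}

Formula \eqref{eq:genus} is a close relative of the genus formula for linked
curves of Peskine and Szpiro \cite[Proposition 3.1]{PS}. It is proved in
\cite{BR} with dualizing sheaves, and again in Chardin's appendix to \cite{BR}
with canonical modules and Hilbert series.

Here is the idea behind our proof of \eqref{eq:local}. Project to a line with
coordinate $t$. The complete local ring $\Or$ of $X$ and its normalization $\Ob$
become free $\K[[t]]$-modules, whose duals we mark by a star. The determinant of
the divided differences of the equations of $Z$, known as the \emph{Bezoutian},
gives a tensor $\bar\beta\in\Ob\otimes_{\K[[t]]}\Ob$. The divided difference of
$t$ along the branches gives a second tensor $\gamma$. On the diagonal,
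$\bar\beta$ restricts to a Jacobian minor $\Delta$ and $\gamma$ restricts to the
derivative $t'$. Both tensors are killed by the ideal of the diagonal, so in
their product either factor may be replaced by its restriction:
\begin{equation}\label{eq:key}
t'\,\bar\beta=\gamma\bar\beta=\Delta\,\gamma.
\end{equation}
View the two tensors as maps $\Ob^*\to\Ob$. Then $\gamma$ is bijective, while
$\bar\beta$ is a composite of injections $\Ob^*\to\Or^*\to\Or\to\Ob$ whose
cokernels have dimensions $\delta_x$, $I_x(X,W)$ and $\delta_x$. Counting
dimensions in \eqref{eq:key} and applying Cramer's rule gives \eqref{eq:local}.
The graded version of the middle injection gives \eqref{eq:genus}.

The facts we need about Bezoutians are classical, and we prove them all.
Lemma~\ref{lm:Wiebe} is due to Wiebe \cite{Wi}.
Proposition~\ref{prop:Bezoutian} is the explicit self-duality of a finite
complete intersection, due to Tate \cite[Appendix]{MR} and to Scheja and Storch
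\cite{SS}; see \cite{dSRS,KMTW} for expositions. Corollary~\ref{cor:link} is a
concrete form of the fact that the ideal of a link is a canonical module
\cite{PS}. Tensors killed by the ideal of the diagonal come from Noether's
theory of the different \cite{Ku}, and \eqref{eq:key} is in the spirit of
Dedekind's formula relating the conductor to the different. For differents and
complementary modules of links, see Eisenbud and Ulrich \cite{EU}. What we add
is the comparison of $Z$ with the normalization of $X$ through the product
\eqref{eq:key}. It takes the place of all the compatibilities between dualizing
modules, differential forms and traces.

In Section~\ref{sec:Bezoutian} we construct the Bezoutian and establish its
properties. Section~\ref{sec:local} contains the proof of
Theorem~\ref{thm:local}, and Section~\ref{sec:global} that of
Theorem~\ref{thm:global}. The works cited above are not used in the proofs,
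which assume only textbook material.

\section{The Bezoutian}\label{sec:Bezoutian}

\subsection{Balanced tensors}
Let $C$ be a commutative algebra over a ring $A$. Tensor products are taken over
$A$. The dual $C^*:=\Hom_A(C,A)$ is a $C$-module by
$(u\varphi)(v):=\varphi(uv)$. Let $\varepsilon:C\otimes C\to C$ be the
multiplication map. For $u\in C$ and $\theta\in C\otimes C$ we abbreviate
$(u\otimes1)\theta$ to $u\theta$. A tensor $\theta=\sum_l u_l\otimes v_l$
defines an $A$-linear map
\[\theta^\sharp:C^*\to C,\qquad \varphi\mapsto\sum_l\varphi(v_l)u_l.\]
Clearly $(u\theta)^\sharp=u\,\theta^\sharp$. If $f:C\to C'$ is a homomorphism of
$A$-algebras, with transpose $f^*$, then
\begin{equation}\label{eq:functorial}
\bigl((f\otimes f)(\theta)\bigr)^\sharp=f\circ\theta^\sharp\circ f^*.
\end{equation}

\begin{defn}
A tensor $\theta\in C\otimes C$ is \emph{balanced} if
$(u\otimes1)\theta=(1\otimes u)\theta$ for all $u\in C$.
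\end{defn}

\begin{lm}\label{lm:balanced}
If $\theta$ and $\eta$ are balanced, then $\theta^\sharp$ is $C$-linear and
$\varepsilon(\eta)\theta=\eta\theta=\varepsilon(\theta)\eta$.
\end{lm}

\begin{proof}
We have $\theta^\sharp(u\varphi)=((1\otimes u)\theta)^\sharp(\varphi)
=u\,\theta^\sharp(\varphi)$. Next, $(u\otimes v)\theta=uv\,\theta$ for all
$u,v\in C$, so $\eta\theta=\varepsilon(\eta)\theta$. Exchanging $\theta$ and
$\eta$ gives the other equality.
\end{proof}

\subsection{The Bezoutian of a complete intersection}

\begin{lm}\label{lm:Wiebe}
Let $F_1,\ldots,F_c$ be a system of parameters of $\K[[y_1,\ldots,y_c]]$, and
write $F_i=\sum_ja_{ij}y_j$. Then $D:=\det(a_{ij})$ does not belong to
$(F_1,\ldots,F_c)$.
\end{lm}

\begin{proof}
We use induction on $c$. For $c=0$ the claim is that $1\neq0$. For
$c\geqslant1$, the ring $Q:=\K[[y_1,\ldots,y_c]]/(F_2,\ldots,F_c)$ is
Cohen--Macaulay of dimension one, and $F_1$ is a nonzerodivisor in it. A linear
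change of variables multiplies $D$ by a nonzero constant, so we may assume that
$Q/y_1Q$ has finite length. Put $M:=\det(a_{ij})_{i,j\geqslant2}$. By Cramer's
rule, $y_1D=MF_1$ in $Q$.

Suppose that $D=uF_1$ in $Q$. Cancelling $F_1$ gives $M=uy_1$ in $Q$. After
setting $y_1=0$, the determinant $M$ therefore lies in the ideal of the system
of parameters $F_2,\ldots,F_c$ of $\K[[y_2,\ldots,y_c]]$. This contradicts the
induction hypothesis.
\end{proof}

Write $y=(y_1,\ldots,y_c)$. We treat two cases at once.
\begin{itemize}
\item The \emph{local case}: $A=\K[[t]]$ and $B=A[[y]]/(F_1,\ldots,F_c)$, where
the $F_i$ are nonunits.
\item The \emph{graded case}: $A=\K[t_0,t_1]$ and $B=A[y]/(F_1,\ldots,F_c)$,
where $F_i$ is a form of degree $d_i\geqslant1$ in all the variables.
\end{itemize}
Let $\n\subset A$ and $\m\subset B$ be the ideals generated by the variables of
these rings. Assume that $\dim_\K B/\n B<\infty$. Then $B$ is a finite
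$A$-module, generated as an $A$-algebra by the $y_j$. The $F_i$ and the
variables of $A$ together form a system of parameters, hence a regular sequence.
So $B$ is a free $A$-module.

Take a second set of variables $z=(z_1,\ldots,z_c)$ and write
\begin{equation}\label{eq:divided}
F_i(y)-F_i(z)=\sum_{j=1}^ca_{ij}(y,z)\,(y_j-z_j).
\end{equation}
Here $a_{ij}\in A[[y,z]]$ in the local case, and $a_{ij}\in A[y,z]$ is a form of
degree $d_i-1$ in the graded case. The \emph{Bezoutian} $\beta\in B\otimes B$ is
the image of $\det(a_{ij})$ under $y_j\mapsto y_j\otimes1$,
$z_j\mapsto1\otimes y_j$. In the local case this substitution makes sense
because $B\otimes B$ is $t$-adically complete and the substituted elements are
nilpotent modulo $t$.

\begin{prop}\label{prop:Bezoutian}
The Bezoutian has the following properties:
\begin{enumerate}
\item[\rm(i)] $\beta$ is balanced;
\item[\rm(ii)] $\varepsilon(\beta)=\det(\partial F_i/\partial y_j)$;
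\item[\rm(iii)] $\beta^\sharp:B^*\to B$ is an isomorphism of $B$-modules.
\end{enumerate}
\end{prop}

\begin{proof}
The left side of \eqref{eq:divided} vanishes in $B\otimes B$. By Cramer's rule
$\beta$ kills each $y_j\otimes1-1\otimes y_j$, and (i) follows because the $y_j$
generate $B$. For (ii), differentiate \eqref{eq:divided} with respect to $y_j$
and set $z=y$, to get $a_{ij}(y,y)=\partial F_i/\partial y_j$.

By (i) and Lemma~\ref{lm:balanced}, $\beta^\sharp$ is $B$-linear. Its image is
an ideal, homogeneous in the graded case. Suppose that this ideal is proper, so
that it lies in $\m$. Write $\beta=\sum_lu_l\otimes v_l$, where the $v_l$ form
an $A$-basis of $B$. The $u_l$ are the values of $\beta^\sharp$ on the dual
basis, so they lie in $\m$. Hence $\beta$ maps to zero in
\[(B/\m)\otimes B=B/\n B=\K[[z]]/(F^0_1(z),\ldots,F^0_c(z)),\]
where the superscript $0$ denotes reduction modulo $\n$. But the image of
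$\beta$ is $\det(a^0_{ij}(0,z))$, and $F^0_i(z)=\sum_ja^0_{ij}(0,z)z_j$ by
\eqref{eq:divided}. This contradicts Lemma~\ref{lm:Wiebe}. Thus $\beta^\sharp$
is a surjection between free $A$-modules of the same finite rank, which proves
(iii).
\end{proof}

\subsection{The ideal of the residual curve}

\begin{cor}\label{cor:link}
Let $I\subset B$ be an ideal whose annihilator $J$ satisfies $I\cap J=0$. Put
$C:=B/I$, and let $\beta_C\in C\otimes C$ be the image of $\beta$. Then the
following sequence is exact:
\[0\longrightarrow C^*\xrightarrow{\ \beta_C^\sharp\ }C\longrightarrow
B/(I+J)\longrightarrow0.\]
\end{cor}

\begin{proof}
By \eqref{eq:functorial}, $\beta_C^\sharp$ is the composite
$C^*\hookrightarrow B^*\xrightarrow{\beta^\sharp}B\to C$. An element
$\varphi\in B^*$ vanishes on $I$ exactly when $I\varphi=0$. So $C^*$ is the
submodule of $B^*$ killed by $I$, and the $B$-isomorphism $\beta^\sharp$ carries
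it onto $J$. Finally, $J$ injects into $C$ with cokernel $B/(I+J)$.
\end{proof}

The hypothesis holds for the ideal of $X$ in an admissible $Z$. Indeed, at each
generic point of $Z$ one of $\Id_X,\Id_W$ is zero, and $Z$ has no embedded
points. So $\Id_X\cap\Id_W=0$, and in particular $\Id_W$ kills $\Id_X$.
Conversely, a function that kills $\Id_X$ is zero on $Z\setminus X$. Therefore
\begin{equation}\label{eq:linked}
\Id_W=\Ann(\Id_X)\qquad\text{and}\qquad\Id_X\cap\Id_W=0.
\end{equation}
By flatness, both relations persist in the complete local rings of $Z$.

\section{The multiplicity formula}\label{sec:local}

In this section $(X,x)\subset\A^n_\K$ is a reduced curve germ, and
$x_1,\ldots,x_n$ are linear coordinates centered at $x$.

\subsection{Orders along the branches}
Completing the inclusion $\Or_{X,x}\subset(\nu_*\Or_{\overline X})_x$ gives
\[\Or:=\widehat\Or_{X,x}\ \subset\ \Ob:=\prod_{i=1}^{r_x}\K[[s_i]],\qquad
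\dim_\K\Ob/\Or=\delta_x,\]
where the $s_i$ are uniformizers at the points of $\nu^{-1}(x)$. For $u\in\Ob$,
let $u'$ be its derivative, taken with respect to $s_i$ in the $i$-th factor.
For an element or an ideal $\mathfrak a$, put
$\ord(\mathfrak a):=\dim_\K\Ob/\mathfrak a\Ob$. This is the sum of the orders of
$\mathfrak a$ along the branches, so it is additive on products. When it is
finite,
\begin{equation}\label{eq:ord}
e(\mathfrak a)=\ord(\mathfrak a).
\end{equation}
Indeed, since $\Ob/\Or$ has finite length, multiplicities may be computed on the
module $\Ob$, where $\mathfrak a^N$ has colength $N\ord(\mathfrak a)$.

The module $\Omega^1_{\overline X/X}$ is the quotient of
$\Omega^1_{\overline X}$ by the $dx_j$, so
\begin{equation}\label{eq:ramification}
R_X\Ob=(x_1',\ldots,x_n').
\end{equation}
This ideal has finite order, because $\nu$ is an isomorphism outside a finite
set.

\subsection{The product of two Bezoutians}
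Let $Z=\V(F_1,\ldots,F_{n-1})$ be admissible, and put $B:=\widehat\Or_{Z,x}$.
Choose the coordinates so that $t:=x_1$ satisfies
\[\dim_\K B/tB<\infty\qquad\text{and}\qquad\ord(t')<\infty.\]
This is possible because each condition excludes only finitely many proper
subspaces of linear forms. We are now in the local case of
Section~\ref{sec:Bezoutian}, with $A=\K[[t]]$ and $y=(x_2,\ldots,x_n)$. The
$A$-modules $\Or\subset\Ob$ are finite and torsion free, hence free, and they
have the same rank. Let $\Delta_j$ be the maximal minor of the Jacobian matrix
of $Z$ that omits the $j$-th column, and put $\Delta:=\Delta_1$.

\begin{prop}\label{prop:count}
We have $\ord(\Delta)=2\delta_x+I_x(X,W)+\ord(t')$.
\end{prop}

\begin{proof}
Let $\beta_\Or$ and $\bar\beta$ be the images of the Bezoutian of $B$ in
$\Or\otimes\Or$ and in $\Ob\otimes\Ob$. By Proposition~\ref{prop:Bezoutian} we
have $\varepsilon(\bar\beta)=\Delta$, and $(u\otimes1-1\otimes u)\bar\beta=0$
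for $u\in\Or$. The last equality extends to all $u\in\Ob$, because
$t^{\delta_x}u\in\Or$ and $\Ob\otimes\Ob$ is free over $A$. So $\bar\beta$ is
balanced.

Each branch is itself a complete intersection over $A$. Namely, if $\tau_i(s_i)$
is the expansion of $t$ along the $i$-th branch, then
$\K[[s_i]]=A[[s_i]]/(\tau_i(s_i)-t)$. Let $\gamma_i$ be its Bezoutian, and let
\[\gamma\in\Ob\otimes\Ob=\prod_{i,j}\K[[s_i]]\otimes\K[[s_j]]\]
have components $\gamma_i$ for $i=j$ and $0$ for $i\neq j$. Apply
Proposition~\ref{prop:Bezoutian} to each branch. It shows that $\gamma$ is
balanced, that $\varepsilon(\gamma)=t'$, and that $\gamma^\sharp:\Ob^*\to\Ob$ is
bijective.

Lemma~\ref{lm:balanced} now gives \eqref{eq:key}, and therefore
\[t'\,\bar\beta^\sharp=\Delta\,\gamma^\sharp.\]
The cokernel of the right side is $\Ob/\Delta\Ob$. By \eqref{eq:functorial}, the
left side is the composite
\[\Ob^*\xrightarrow{\ \iota^*\ }\Or^*\xrightarrow{\ \beta_\Or^\sharp\ }\Or
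\xrightarrow{\ \iota\ }\Ob\xrightarrow{\ t'\ }\Ob,\]
where $\iota$ is the inclusion. These four maps are injective, and their
cokernels have dimensions
\[\delta_x,\qquad I_x(X,W),\qquad\delta_x,\qquad\ord(t').\]
For $\iota^*$ this holds because a square matrix over $A$ and its transpose have
the same elementary divisors. For $\beta_\Or^\sharp$ it follows from
Corollary~\ref{cor:link} and \eqref{eq:linked}. Adding the four numbers proves
the proposition.
\end{proof}

\begin{proof}[Proof of formula \eqref{eq:local}]
Differentiating $F_i=0$ along the branches gives
$\sum_j(\partial F_i/\partial x_j)\,x_j'=0$ in $\Ob$. By Cramer's rule,
$t'\Delta_j=\pm\Delta x_j'$ for all $j$. In view of \eqref{eq:ramification},
this gives
\[t'\Jac(Z,x)\Ob=\Delta\,R_X\Ob.\]
Taking orders and using \eqref{eq:ord} and Proposition~\ref{prop:count}, we get
\[e(\Jac(Z,x))=\ord(\Delta)-\ord(t')+e(R_X)=2\delta_x+I_x(X,W)+e(R_X).\qedhere\]
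\end{proof}

\begin{ex}
Assume $\operatorname{char}(\K)\neq3$. Let $X$ be the curve
$(t,y_1,y_2)=(s^3,s^4,s^5)$, and take $Z=\V(y_1^2-ty_2,\ y_2^2-t^2y_1)$. The
determinant of the divided differences is $(y_1+z_1)(y_2+z_2)-t^3$. Since
$y_1y_2=t^3$ on $X$,
\[\beta_\Or=t^3(1\otimes1)+y_1\otimes y_2+y_2\otimes y_1,\qquad
\gamma=s^2\otimes1+s\otimes s+1\otimes s^2.\]
In the basis $1,y_1,y_2$ of $\Or$ we read off $I_x(X,W)=3$. Moreover
$\bar\beta=s^7\gamma$, which agrees with \eqref{eq:key} because $t'=3s^2$ and
$\Delta=3s^9$. The exponent $7$ is $\delta_x+I_x(X,W)+\delta_x=2+3+2$.
\end{ex}

\subsection{General complete intersections and tame points}
Let $f_1,\ldots,f_r$ generate the ideal of $X$ on a neighborhood
$U\subset\A^n_\K$ of $x$. For a matrix $\Lambda=(\lambda_{ij})$ of size
$(n-1)\times r$ over $\K$, let $Z\subset U$ be defined by the
$F_i:=\sum_j\lambda_{ij}f_j$.

\begin{lm}\label{lm:general}
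For all $\Lambda$ in a nonempty Zariski open set, the germ $(Z,x)$ is admissible
and $\Jac(Z,x)\Ob=\Jac(X,x)\Ob$.
\end{lm}

\begin{proof}
The pairs $(p,\Lambda)$ with $p\in Z\setminus X$ form a vector bundle of rank
$(n-1)(r-1)$ over $U\setminus X$. Its total space has dimension $(n-1)r+1$, so
its fiber over a general $\Lambda$ has dimension at most one. Thus a general $Z$
is a complete intersection curve.

Along the $i$-th branch, the gradients of the $f_j$ span a submodule
$M_i\subset\K[[s_i]]^n$. It is free, and its rank is $n-1$ because $X$ is
generically smooth. For general $\Lambda$ the gradients of $F_1,\ldots,F_{n-1}$
span each of the vector spaces $M_i/s_iM_i\simeq\K^{n-1}$. By Nakayama's lemma
they then span each $M_i$. So the Jacobian matrices of $X$ and $Z$ have the same
row module over $\Ob$, and hence the same ideals of minors. In particular the
Jacobian matrix of $Z$ has rank $n-1$ at every generic point $\xi$ of $(X,x)$.
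By the Jacobian criterion $\Or_{Z,\xi}$ is a field, so it equals its quotient
$\Or_{X,\xi}$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:local}]
Let $Z$ be general. By Lemma~\ref{lm:general} and \eqref{eq:ord} it is
admissible and $e(\Jac(Z,x))=e(\Jac(X,x))$. Then \eqref{eq:local} reads
\[I_x(X,W)=e(\Jac(X,x))-2\delta_x-e(R_X).\]
The right side is intrinsic, since $\Jac(X,x)=\Fitt_1(\Omega^1_{X,x})$.

The tame case is the computation of \cite[Proposition 3.6]{BR}. Let $m_i$ be the
multiplicity of the $i$-th branch, that is, the least order of the $x_j$ along
it. By \eqref{eq:ord}, $m_x=\sum_im_i$. If $m_i\neq0$ in $\K$, the least order
of the $x_j'$ along that branch is $m_i-1$. At a tame point,
\eqref{eq:ramification} therefore gives $e(R_X)=m_x-r_x$. Hence
$2\delta_x+e(R_X)=\mu_x+m_x-1$, which proves \eqref{eq:Milnor}.
\end{proof}

\section{The genus formula}\label{sec:global}

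We now prove Theorem~\ref{thm:global}. Here $X\subset\Pj^n_\K$ is a
Cohen--Macaulay curve.

\subsection{The arithmetic genus}
Let $Z=\V(F_1,\ldots,F_{n-1})$ be admissible, with $\deg(F_i)=d_i$. Choose
homogeneous coordinates $t_0,t_1,y_1,\ldots,y_{n-1}$ such that $\V(t_0,t_1)$
misses $Z$. Then $(t_0:t_1)$ defines a finite morphism $\pi:Z\to\Pj^1_\K$, and
the homogeneous coordinate ring $B$ of $Z$ falls under the graded case of
Section~\ref{sec:Bezoutian}. Its Bezoutian is homogeneous of degree
$\sigma:=\sum_i(d_i-1)$.

Write $S(X)=B/I$ and put $J:=\Ann(I)$. By \eqref{eq:linked}, $J$ defines $W$. At
each minimal prime of the Cohen--Macaulay ring $B$ one of $I,J$ localizes to
zero, so $I\cap J=0$. Apply Corollary~\ref{cor:link} to $C=S(X)$ and pass to
sheaves on $\Pj^1_\K$. With $\E:=\pi_*\Or_X$, we obtain the exact sequence
\begin{equation}\label{eq:sheaves}
0\longrightarrow\E^\vee(-\sigma)\longrightarrow\E\longrightarrow
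\pi_*\Or_{X\cap W}\longrightarrow0.
\end{equation}

Since $X$ is Cohen--Macaulay, $\E$ is torsion free, so it is a vector bundle.
Its rank is $\deg(X)$, because $\E$ and $\Or_X$ have the same Hilbert
polynomial. Like every vector bundle on $\Pj^1_\K$, it splits as
$\bigoplus_l\Or_{\Pj^1}(a_l)$. Then $\chi(\E)=\sum_l(1+a_l)=1-p_a(X)$, and
\[\chi(\E^\vee(-\sigma))=\sum_l(1-a_l-\sigma)=(2-\sigma)\deg(X)-\chi(\E).\]
Taking Euler characteristics in \eqref{eq:sheaves} gives
\[I(X,W)=2-2p_a(X)+(\sigma-2)\deg(X).\]
This is \eqref{eq:genus}, because $\sigma-2=d_1+\cdots+d_{n-1}-n-1$.

\subsection{Smooth curves}
The next two formulas follow as in \cite{BR}. Suppose $X$ is smooth. At every
closed point $x$ the ring $\Or_{X,x}$ is a discrete valuation ring and
$\delta_x=e(R_X)=0$. So \eqref{eq:local} becomes
\[I_x(X,W)=\dim_\K\Or_{X,x}/\Jac(Z,x).\]
The points of $X\cap W$ are singular on $Z$, so none of them lies on $\V(h)$.
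Summing over $x\in X\setminus\V(h)$ gives \eqref{eq:smooth}. For a smooth
projective curve the classical Riemann--Roch theorem gives
$g_X=\dim_\K H^1(X,\Or_X)$. Also $r_X=\dim_\K H^0(X,\Or_X)$. Hence
$g_X=p_a(X)-1+r_X$, and \eqref{eq:smoothgenus} follows from \eqref{eq:genus} and
\eqref{eq:smooth}.

\subsection{Construction of the complete intersection}
It remains to prove the existence of $Z$. We give a short form of the avoidance
argument of \cite[Section 6.1]{BR}.

\begin{prop}
Suppose that $X$ is generically a complete intersection, and that its ideal
sheaf $\Id\subset\Or_{\Pj^n}$ is generated by forms $f_1,\ldots,f_r$ of degrees
$d_1\geqslant\cdots\geqslant d_r$. Then some forms $F_1,\ldots,F_{n-1}$ of
degrees $d_1,\ldots,d_{n-1}$ define an admissible $Z$.
\end{prop}

\begin{proof}
For each generic point $\xi$ of $X$, the vector space
$N_\xi:=\Id_\xi/\m_\xi\Id_\xi$ has dimension $n-1$ over the residue field of
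$\xi$. In particular $r\geqslant n-1$. We send forms in $(f_1,\ldots,f_r)$ to
$N_\xi$ by dehomogenizing in an affine chart containing $\xi$. We choose
$F_1,\ldots,F_{n-1}$ one at a time, so that after step $i$:
\begin{enumerate}
\item[(a)] $(F_1,\ldots,F_i,f_{i+1},\ldots,f_r)=(f_1,\ldots,f_r)$;
\item[(b)] $\V(F_1,\ldots,F_i)$ has pure codimension $i$;
\item[(c)] $F_1,\ldots,F_i$ are linearly independent in every $N_\xi$.
\end{enumerate}

Suppose $F_1,\ldots,F_{i-1}$ have been chosen, with
$1\leqslant i\leqslant n-1$. Let $L$ be the degree $d_i$ part of the ideal
$(f_i,\ldots,f_r)$. Since the degrees do not increase, $L$ generates the same
ideal sheaf as $f_i,\ldots,f_r$. By (a), $L$ and $F_1,\ldots,F_{i-1}$ together
generate $\Id$. No component of $\V(F_1,\ldots,F_{i-1})$ lies in $X$, as each
has dimension at least two. So the members of $L$ that vanish on a given
component form a proper subspace of $L$. The same is true of the members that
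fall into the span of $F_1,\ldots,F_{i-1}$ in a given $N_\xi$, because
$i-1<n-1$.

Put $F_i:=\lambda f_i+g$, where $\lambda\in\K^\times$ and
$g\in(f_{i+1},\ldots,f_r)_{d_i}$ are general. Then (a) holds. Also $F_i$ avoids
the finitely many subspaces above, so (b) and (c) hold. After step $n-1$,
condition (b) says that $Z$ is a complete intersection curve. By (c) and
Nakayama's lemma its equations generate each $\Id_\xi$, so $Z$ is admissible.
\end{proof}

This completes the proof of Theorem~\ref{thm:global}.

\end{document}
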